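\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Cois}{\mathrm{Cois}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Existence and cobordism of shifted Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

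\begin{abstract}
For every integer $n$ we determine which rational points of an $n$-shifted symplectic derived Artin stack lie on a Lagrangian. For odd $n$ all of them do, and for even $n$ the only obstruction is in the middle degree. When the corresponding formal obstruction vanishes, the formal neighbourhood of the point is the double of a shifted Poisson structure. We also compute the Lagrangian cobordism groups of shifted symplectic germs. They are the Witt groups of the ground field, except in shift $2$.
\end{abstract}
\maketitle

\section*{Introduction}

Melani and Safronov \cite{MS2} identify shifted Lagrangian structures with non-degenerate shifted coisotropic structures, and quantize the latter in shifts $n>1$. Like the other general constructions of the subject, these results take a Lagrangian or coisotropic morphism as their input. This paper asks when such a morphism exists. In field-theoretic terms, the question is whether the AKSZ theory with a given target has a topological boundary condition containing a given vacuum. The main results are the following:
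\begin{itemize}
\item A necessary and sufficient condition, in every shift, for a rational point to lie on a Lagrangian.
\item A classification of odd-shifted symplectic germs by shifted Poisson structures in half as many variables.
\item A computation of the Lagrangian cobordism groups of shifted symplectic germs.
\end{itemize}

\subsection*{Lagrangians through a point}

Let $X$ be an $n$-shifted symplectic derived Artin stack over a field $k$ of characteristic zero, and let $x\in X(k)$. A \emph{Lagrangian through $x$} is a Lagrangian morphism $L\to X$ together with a lift of $x$ to $L(k)$. All stacks are locally of finite presentation, so $L$ has a perfect cotangent complex.

For $n=2m$ the \emph{middle space} $M=\mathrm{H}^{-m}(\bT_{X,x})$ carries a non-degenerate bilinear form. It is symmetric for odd $m$ and alternating for even $m$. For $m>0$ the space $M$ is the Lie algebra of the homotopy group $\pi_m(X,x)$. Our first result is Theorem \ref{thm:main}.

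\begin{theorem}
There is a Lagrangian through $x$ if and only if one of the following holds:
\begin{enumerate}
\item $n$ is odd;
\item $n=2m\leq 0$ and $M$ has a Lagrangian subspace;
\item $n=2m>0$ and $\pi_m(X,x)$ has an algebraic subgroup whose Lie algebra is Lagrangian in $M$.
\end{enumerate}
\end{theorem}

For instance, a perfect complex of vector spaces lies on a Lagrangian of the $2$-shifted symplectic stack of perfect complexes exactly when its Euler characteristic is zero.

For $n>0$ the Lagrangian is a connected cover of the residual gerbe of $x$. For odd $n$ it does not depend on the symplectic structure. In fact it has a unique coisotropic structure for \emph{every} $n$-shifted Poisson structure on $X$ (Theorem \ref{thm:cois}).

\subsection*{Doubles and cobordism}

An $(n-1)$-shifted Poisson structure on a formal germ $\Lambda$ deforms the differential of $\mathrm{T}^*[n]\Lambda$. We call the resulting $n$-shifted symplectic germ its \emph{double}. For $n=2$ this includes the Drinfeld double of a Lie bialgebra. Two symplectic germs $X$ and $X'$ are \emph{cobordant} if there is a Lagrangian germ in $\overline X\times X'$. We write $W_n$ for the group of cobordism classes. The next statement combines Theorems \ref{thm:double}, \ref{thm:classification} and \ref{thm:witt}.

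\begin{theorem}
An odd-shifted symplectic germ is the double of a canonical Poisson germ. An even-shifted one is a double if and only if $M$ has a Lagrangian subspace, which must be a subalgebra when $n=2$. Moreover,
\[
W_n\cong\begin{cases}
0 & n\not\equiv 2 \pmod 4,\\
W(k) & n\equiv 2\pmod 4,\ n\neq 2,\\
W_{\Lie}(k) & n=2,
\end{cases}
\]
where $W(k)$ and $W_{\Lie}(k)$ are the Witt groups of quadratic spaces and of metric Lie algebras.
\end{theorem}

Thus, of all the brackets of a cyclic $L_\infty$-algebra, only the one that defines Chern--Simons theory can obstruct a perturbative boundary condition.

\subsection*{Earlier work and scope}

For $n<0$ the Darboux theorems of \cite{BBJ,BBBJ,BGr} give local models in which Lagrangians are visible. For $n=1$ and $n=2$ our construction extends the Lagrangians attached to orbits and to Manin pairs \cite{Ca,Sa}; see \cite{PS} for Lie algebroids. These references bound the amplitude of the tangent complex or fix the sign of the shift, and we do neither.

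The formal Darboux lemma goes back to Kontsevich \cite{Ko}. The idea that the neighbourhood of a Lagrangian is a Poisson deformation of its shifted cotangent bundle is due to Costello and Rozenblyum. Our method is a short count of degrees, modelled on surgery below the middle dimension \cite{Ra}. A parallel idea underlies the classification of topological orders in \cite{JF}. The analogy between metric Lie algebras and braided fusion categories comes from \cite{DGNO}.

The results concern one point at a time, and they fall short of a global structure theorem. In particular they do not produce Lagrangian atlases, which need not exist (Example \ref{ex:flux}). The consequences for quantization in Section \ref{sect:quantization} are applications of \cite{MS2}.

\section{Recollections}

\subsection{Notations}

\begin{itemize}
\item $k$ is a field of characteristic zero and gradings are cohomological.
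\item Derived Artin stacks may be higher stacks and are locally of finite presentation over $k$. The underived truncation is denoted by $t_0$.
\item An \emph{algebraic group} is a group algebraic space locally of finite type over $k$. It is smooth, since its sheaf of differentials is free. An \emph{algebraic subgroup} is a monomorphism of such groups.
\item For $x\in X(k)$ we put $T=\mathrm{H}^\bullet(\bT_{X,x})$. An $n$-shifted symplectic structure pairs $T^i$ perfectly with $T^{-n-i}$. We put $M=T^{-n/2}$, which is zero for odd $n$.
\end{itemize}

\subsection{Coisotropic structures}

Let $f\colon L\to X$ be a morphism of derived Artin stacks. By \cite[Proposition 2.6]{MS2} there is a fiber sequence of graded Lie algebras
\begin{equation}\label{eq:fiber}
\Gamma(L,\Sym(\bT_{L/X}[-n]))[n]\longrightarrow\Pol(f,n)[n+1]\longrightarrow\Pol(X,n)[n+1].
\end{equation}
The spaces $\Cois(f,n)$ and $\Pois(X,n)$ are the Maurer--Cartan spaces of the completed parts of weight at least $2$ of the last two terms. See \cite[Theorems 1.2 and 2.7]{MS2} and \cite[Proposition 1.19]{MS1}.

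Non-degenerate Poisson structures are equivalent to symplectic structures \cite{CPTVV,Pri2}. Compatibly with this, non-degenerate coisotropic structures are equivalent to Lagrangian structures \cite[Theorem 4.22]{MS2}. If $X$ is symplectic, a coisotropic structure is non-degenerate when the induced map $\bL_L\to\bT_{L/X}[1-n]$ is an equivalence.

\subsection{Germs}

A \emph{germ} is a finite-dimensional graded vector space $T$ with a continuous square-zero derivation $Q$ of degree $1$ on $\cO=\widehat{\Sym}(T^\vee)$ which preserves the maximal ideal $\fm$. Completions are taken in each degree. Coordinates dual to $T^i$ have degree $-i$. The germ is \emph{minimal} if $Q\fm\subset\fm^2$.

A germ is the same as an $L_\infty$-structure on $T[-1]$. By \cite{Lu,Pri1}, germs therefore model the formal moduli problems with finite-dimensional tangent cohomology. These include the completion of a derived Artin stack at a $k$-point. Every germ is equivalent to a minimal one, and equivalences between minimal germs are represented by isomorphisms.

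Differential forms on the formal moduli problem are computed by the modules $\Omega^p$ of continuous forms on $\cO$. Thus a closed $2$-form of degree $n$ is a cocycle of degree $n+2$ in $\prod_{p\geq2}\Omega^p[-p]$, with differential $d+L_Q$. We call it \emph{strict} if its only component lies in $\Omega^2$. The \emph{order} of a monomial form is the total number of coordinates and differentials in it.

\begin{lm}\label{lm:darboux}
\begin{enumerate}
\item The inclusion of $\ker(d\colon\Omega^2\to\Omega^3)[-2]$ into $\prod_{p\geq2}\Omega^p[-p]$ is a quasi-isomorphism.
\item Every $n$-shifted symplectic germ is equivalent to a minimal one whose form is strict and has constant coefficients. In such coordinates $Q=\{\Theta,-\}$ for a unique $\Theta\in\fm^3$ of degree $n+1$, and $\{\Theta,\Theta\}=0$.
\item If two minimal germs with strict symplectic forms are equivalent as symplectic germs, they are related by an isomorphism preserving $Q$ and the form.
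\end{enumerate}
\end{lm}
\begin{proof}
(1) Both complexes are complete for the filtration by order. In a fixed order only finitely many $p$ occur. In positive order $d$ is acyclic, by contraction with the Euler vector field.

(2) Take a minimal model and a strict form $\omega$. Its constant part $\omega_0$ is non-degenerate. The lowest non-constant term of $\omega$ has the form $d\beta$. It is removed by the flow of the vector field $v$ with $\iota_v\omega_0=-\beta$, and iterating this converges. The form $\iota_Q\omega_0$ is then $d$-closed and has order at least $3$, which gives $\Theta$. Since $Q^2=0$, the function $\{\Theta,\Theta\}\in\fm$ is constant, hence zero.

(3) We may assume that the two forms $\omega$ and $\omega'$ live on the same germ and are cohomologous. By (1), $\omega'-\omega=dL_Q\beta$ for a one-form $\beta$ of order at least $2$. Since $L_Q$ raises the order, all the forms $\omega_t=\omega+t\,dL_Q\beta$ are non-degenerate. Define $v_t$ by $\iota_{v_t}\omega_t=-L_Q\beta$. It commutes with $Q$, because $\omega_t$ and $L_Q\beta$ are $Q$-invariant. It raises the order and is polynomial in $t$ in each order, so its flow is defined. The flow at time one is the required isomorphism.
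\end{proof}

\section{Symplectic germs}

In this section we find Lagrangians in symplectic germs and use them to obtain normal forms.

\subsection{The middle degree}

\begin{lm}\label{lm:necessary}
Let $f\colon(L,y)\to(X,x)$ be a $2m$-shifted Lagrangian morphism of pointed derived Artin stacks or of germs. Then the image of $\mathrm{H}^{-m}(\bT_{L,y})\to M$ is Lagrangian. For $m=1$ it is a Lie subalgebra.
\end{lm}
\begin{proof}
The fiber sequence $\bT_L\to f^*\bT_X\to\bL_L[2m]$ gives an exact sequence
\[\mathrm{H}^{-m}(\bT_{L,y})\longrightarrow M\longrightarrow\mathrm{H}^{-m}(\bT_{L,y})^\vee\]
in which the second map is adjoint to the first. So the image equals its orthogonal. For $m=1$ the first map is a homomorphism of Lie algebras.
\end{proof}

Conversely, a Lagrangian subspace $\fh\subset M$ determines a graded Lagrangian subspace of $T$:
\begin{equation}\label{eq:lambda}
\Lambda=\begin{cases}T^{<-n/2}\oplus\fh & n>0,\\ T^{>-n/2}\oplus\fh & n\leq0.\end{cases}
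\end{equation}
For odd $n$ we have $\fh=0$ and there is no choice to make. The side is chosen so that multiplying coordinates on $\Lambda$ moves their degree away from $n/2$, or at least not towards it.

\subsection{Doubles}

Let $\Lambda$ be any finite-dimensional graded vector space. Functions on $\Lambda\oplus\Lambda^\vee[n]$ are completed $(n-1)$-shifted polyvectors on $\Lambda$. Let $I$ be the ideal of the zero section.

\begin{defn}
An \emph{$(n-1)$-shifted Poisson germ} is a pair $(\Lambda,\Theta)$, where $\Theta\in I\cap\fm^2$ has degree $n+1$ and $\{\Theta,\Theta\}=0$. It is \emph{reduced} if $\Theta\in\fm^3$. Its \emph{double} is the germ $\Lambda\oplus\Lambda^\vee[n]$ with its constant symplectic form and $Q=\{\Theta,-\}$.
\end{defn}

The part of $\Theta$ that is linear along the fibers is a differential on $\Lambda$. The remaining terms are an $(n-1)$-shifted Poisson structure on the resulting germ. A \emph{gauge equivalence} is a composite of the cotangent lift of a change of coordinates on $\Lambda$ and of a map $\exp\{h,-\}$, where $h\in I^2$ has degree $n$.

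\begin{thm}\label{thm:double}
The following conditions on an $n$-shifted symplectic germ $X$ are equivalent:
\begin{enumerate}
\item there is a Lagrangian morphism of germs $L\to X$;
\item $M$ has a Lagrangian subspace $\fh$, which is a subalgebra if $n=2$;
\item $X$ is equivalent to the double of a Poisson germ.
\end{enumerate}
In this case the Poisson germ can be chosen reduced, with $\Lambda$ given by \eqref{eq:lambda}.
\end{thm}
\begin{proof}
Lemma \ref{lm:necessary} shows that (1) implies (2). In a double the ideal $I$ is $Q$-stable, since $\{I,I\}\subset I$. So the zero section is a Lagrangian germ, and (3) implies (1).

Assume (2). Choose coordinates as in Lemma \ref{lm:darboux}(2) and a graded Lagrangian complement to $\Lambda$. This identifies $T$ with $\Lambda\oplus\Lambda^\vee[n]$. It remains to show that $\Theta|_\Lambda=0$. This function has degree $n+1$, and each of its monomials contains at least three coordinates.
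\begin{itemize}
\item Let $n\leq0$. Coordinates on $\Lambda$ have degree at most $n/2$. Such a monomial has degree at most $3n/2<n+1$.
\item Let $n>0$ be odd. Coordinates on $\Lambda$ have degree at least $(n+1)/2$. Such a monomial has degree at least $3(n+1)/2>n+1$.
\item Let $n\geq4$ be even. Such a monomial has degree at least $3n/2>n+1$.
\item Let $n=2$. The only possible monomials are products of three coordinates on $\fh$. So $\Theta|_\Lambda$ is a multiple of the form $\langle[a,b],c\rangle$ on $\fh$. It vanishes because $[\fh,\fh]\subset\fh=\fh^\perp$.\qedhere
\end{itemize}
\end{proof}

\subsection{Odd shifts}

\begin{thm}\label{thm:classification}
Let $n$ be odd. Taking the double gives a bijection between
\begin{itemize}
\item gauge equivalence classes of reduced $(n-1)$-shifted Poisson germs with $\Lambda$ in degrees $<-n/2$ if $n>0$, or in degrees $>-n/2$ if $n<0$;
\item equivalence classes of $n$-shifted symplectic germs.
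\end{itemize}
\end{thm}
\begin{proof}
Gauge equivalences are symplectomorphisms, so the map is well defined. It is surjective by Theorem \ref{thm:double}.

Suppose two such doubles are equivalent. By Lemma \ref{lm:darboux}(3) there is an isomorphism $\phi$ between them preserving the form and $Q$, and hence $\Theta$. The degree of a fiber coordinate $y$ lies strictly on one side of $n/2$. The maximal ideal of the zero section lies strictly on the other side. So $\phi^*y$ vanishes on the zero section, and $\phi$ preserves $I$.

After composing with a cotangent lift, we may assume that $\phi$ is the identity on $\Lambda$. The bracket identifies $I/I^2$ with shifted vector fields on $\Lambda$, so $\phi^*$ is the identity on $I/I^2$ as well. Thus $\phi^*-1$ raises the $I$-adic filtration. Its logarithm $\log\phi^*$ converges and is a derivation of the product and of the bracket. By the Poincar\'e lemma it equals $\{h,-\}$ with $h\in\fm$ of degree $n$. The inclusions $\{h,\cO\}\subset I$ and $\{h,I\}\subset I^2$ force $h\in I^2$. Hence $\phi$ is a gauge equivalence.
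\end{proof}

\section{Lagrangians in derived stacks}

We now pass from germs to Artin stacks. In positive shifts it is convenient to treat all Poisson structures at once.

\subsection{Automatic coisotropy}

\begin{prop}\label{prop:connectivity}
Let $f\colon L\to X$ be a morphism of derived Artin stacks with $L$ smooth. Suppose that $N=\bT_{L/X}[-n]$ has Tor-amplitude in degrees $\geq c$, where $c\geq1$ and $2c\geq n+2$. Then the fiber of
\[\Cois(f,n)\longrightarrow\Pois(X,n)\]
at $\pi$ is contractible if the bivector of $\pi$ maps to zero in $\mathrm{H}^{n+2}(L,\Sym^2N)$, and is empty otherwise. If $2c>n+2$, the map is an equivalence.
\end{prop}
\begin{proof}
Let $K_p=\Gamma(L,\Sym^pN)[n]$ be the weight $p$ part of the first term of \eqref{eq:fiber}. Since $L$ is smooth, it has a smooth hypercover by underived affine schemes. So $K_p$ lies in degrees $\geq pc-n$.

The Maurer--Cartan spaces are the limits of their truncations by weight. Suppose $\pi$ has been lifted in weights less than $p$. The obstruction to lifting it in weight $p$ lies in $\mathrm{H}^2(K_p)$. If it vanishes, the lifts form a torsor over a space with homotopy groups $\mathrm{H}^{1-i}(K_p)$, $i\geq0$.

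These homotopy groups vanish for all $p\geq2$, since $pc-n\geq2$. The obstruction group vanishes for $p\geq3$, and also for $p=2$ if $2c>n+2$. For $p=2$ the obstruction is the image of the bivector under the connecting map of \eqref{eq:fiber}.
\end{proof}

\subsection{Connected covers}

Let $X$ be a derived Artin stack and $x\in X(k)$. For $j\geq1$ put $G_j=t_0(\Omega^j_xX)$, and let $\pi_j(X,x)$ be its sheaf of connected components. The following is a form of the structure theory of residual gerbes in \cite{To}.

\begin{lm}\label{lm:groups}
The Artin stack $G_j$ is smooth, and its tangent complex at the identity is $\tau^{\leq0}(\bT_{X,x}[-j])$. The sheaf $\pi_j(X,x)$ is an algebraic group with Lie algebra $T^{-j}$.
\end{lm}
\begin{proof}
The stack $G_j$ is trivial for large $j$, and $G_{j+1}$ is the underived loop stack of $G_j$. We use descending induction. If $G_{j+1}$ is smooth, so is the fiber $\B G_{j+1}$ of $G_j\to\pi_j(X,x)$. Hence $\pi_j(X,x)$ is the quotient of an Artin stack by a smooth group stack, and so is an Artin stack. It is $0$-truncated, hence an algebraic group, hence smooth. It follows that $G_j$ is smooth.

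The truncation $\tau^{\leq0}$ of a tangent complex depends only on $k[\epsilon]$-points, so it is unchanged by $t_0$. The tangent complex of a smooth stack lies in degrees $\leq0$. This gives the formula for $G_j$. The formula for the Lie algebra follows, since the tangent complex of $\B G_{j+1}$ lies in negative degrees.
\end{proof}

Let $H\subset\pi_j(X,x)$ be an algebraic subgroup with Lie algebra $\fh$. Its preimage in $G_j$ is a smooth $\mathbb{E}_j$-group stack. Delooping gives a morphism
\[f_H\colon L_H=\B^j\big(G_j\times_{\pi_j(X,x)}H\big)\longrightarrow t_0X\longrightarrow X.\]
The stack $L_H$ is a smooth Artin stack, and its base point $\Spec k\to L_H$ is a smooth cover. By Lemma \ref{lm:groups}, the map induced by $f_H$ on tangent cohomology at the base point is the inclusion $T^{<-j}\oplus\fh\subset T$.

\begin{thm}\label{thm:cois}
Let $X$ be a derived Artin stack, $x\in X(k)$, $n\geq1$ and $j=\lceil n/2\rceil$.
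\begin{enumerate}
\item If $n$ is odd and $H=\pi_j(X,x)$, then $\Cois(f_H,n)\to\Pois(X,n)$ is an equivalence.
\item If $n$ is even, let $\pi\in\Pois(X,n)$ and let $\pi_M\in M\otimes M$ be the middle component of its bivector at $x$. The space of coisotropic structures on $f_H$ over $\pi$ is contractible if $\pi_M$ maps to zero in $(M/\fh)^{\otimes2}$, and is empty otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\Lambda=T^{<-j}\oplus\fh$. The fiber of $N=\bT_{L_H/X}[-n]$ at the base point has cohomology $(T/\Lambda)[-n-1]$. Since the base point is a smooth cover, this fiber determines the Tor-amplitude of $N$.

In case (1), $T/\Lambda$ lies in degrees $\geq-(n-1)/2$. Proposition \ref{prop:connectivity} applies with $c=(n+3)/2$, and $2c>n+2$.

In case (2) it applies with $c=j+1$, so that $2c=n+2$. The group $\mathrm{H}^{n+2}(L_H,\Sym^2N)$ consists of sections of the lowest possible cohomology sheaf. It therefore embeds into the fiber of this sheaf at the base point, which is contained in $(M/\fh)^{\otimes2}$. The obstruction maps to the image of $\pi_M$.
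\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{thm:main}
Let $X$ be an $n$-shifted symplectic derived Artin stack and $x\in X(k)$. There is a Lagrangian through $x$ if and only if one of the following holds:
\begin{enumerate}
\item $n$ is odd;
\item $n=2m\leq0$ and $M$ has a Lagrangian subspace;
\item $n=2m>0$ and $\pi_m(X,x)$ has an algebraic subgroup with Lagrangian Lie algebra.
\end{enumerate}
The Lagrangian can be chosen to be a smooth Artin stack for $n>0$, and a derived affine scheme for $n\leq0$.
\end{thm}
\begin{proof}
\emph{Necessity.} Let $(L,y)$ be a Lagrangian through $x$ and $n=2m$. Lemma \ref{lm:necessary} gives a Lagrangian subspace of $M$. If $m>0$, Lemma \ref{lm:groups} shows that it is the Lie algebra of the image of $\pi_m(L,y)\to\pi_m(X,x)$. This image is an algebraic subgroup, being the quotient of $\pi_m(L,y)$ by a smooth kernel.

\emph{The case $n>0$.} Take $H=\pi_{(n+1)/2}(X,x)$ for odd $n$, and the given subgroup for even $n$. By Theorem \ref{thm:cois}, $f_H$ is coisotropic for the Poisson structure $\pi$ inverse to the symplectic form. Its tangent cohomology at the base point is the subspace $\Lambda$ of \eqref{eq:lambda}.

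At the base point the map $T^\vee\to\Lambda^\vee$ is surjective. Hence $\bL_{L_H}\to\bT_{L_H/X}[1-n]$ induces on cohomology the map $\Lambda^\vee\to(T/\Lambda)[-n]$ obtained from $\pi^\sharp$ by passing to quotients. This is an isomorphism because $\Lambda$ is Lagrangian. The base point covers $L_H$, so the coisotropic structure is non-degenerate. By \cite[Theorem 4.22]{MS2}, $f_H$ is Lagrangian.

\emph{The case $n<0$.} Let $\widehat X$ be the germ of $X$ at $x$, and let $\Lambda\to\widehat X$ be the Lagrangian of Theorem \ref{thm:double}. All coordinates on $\Lambda$ have negative degree. So its algebra of functions is $A=\Sym(\Lambda^\vee)$, a finitely generated semi-free connective algebra with $\mathrm{H}^0(A)=k$.

The Postnikov truncations of $A$ are Artinian. We thus obtain compatible maps from their spectra to $X$, with compatible null-homotopies of the symplectic form. Both $X$ and the stack of closed forms commute with Postnikov limits. This gives an isotropic morphism $\Spec A\to X$. It is non-degenerate at the only point of $\Spec A$, hence Lagrangian.

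\emph{The case $n=0$.} Now $\Lambda$ has formal coordinates of degree zero, so we use a different Lagrangian. Choose coordinates on $\widehat X$ as in Lemma \ref{lm:darboux}(2). Denote by $q_1,\dots,q_r,p_1,\dots,p_r$ Darboux coordinates on $M$, by $\xi$ the coordinates of negative degree, and by $z$ those of positive degree.

Let $C=\{z=0\}$. It has no functions of positive degree, so $Qz$, $Qq_i$ and $Qp_i$ vanish on $C$. Hence $C=\Spf k[[q,p]][\xi]$ is a subgerm of $\widehat X$ and projects to $V=\Spf k[[q,p]]$. The symplectic forms of $\widehat X$ and of $V$ have the same pullback to $C$. Since $(T^{\geq0})^\perp=T^{>0}$, the diagram $V\leftarrow C\to\widehat X$ is a Lagrangian correspondence.

The generating function $\sum_ia_iq_i^2$, with auxiliary variables $a_1,\dots,a_r$, defines a Lagrangian morphism
\[L_0=\Spec k[q,a]/(q_1^2,\dots,q_r^2)\longrightarrow\mathrm{T}^*\mathbb{A}^r,\qquad p_i=2a_iq_i.\]
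Indeed, $L_0$ is the derived critical locus of this function in the variables $a$. The ideal $(q,p)^{r+1}$ maps to zero on $L_0$, so the morphism factors through $V$.

Put $L=L_0\times_VC$. Its algebra of functions is semi-free over that of $L_0$ on the finitely many generators $\xi$. Thus $L$ is a derived affine scheme of finite presentation. It maps to $X$ through the spectrum of $(k[q,p]/(q,p)^{r+1})[\xi]$, by the Postnikov argument above. It is Lagrangian as a composite of Lagrangian correspondences \cite{Ca}, and its point $a=0$ lies over $x$.
\end{proof}

\subsection{Examples}

\begin{example}
For $n=1$ the Lagrangian is the residual gerbe of $x$. For $X=[\mathfrak{g}^*/G]$ this is the usual Lagrangian given by a coadjoint orbit. For $n=2$ and $X=\B G$ it is $\B H\to\B G$.
\end{example}

\begin{example}
Let $X$ be the $2$-shifted symplectic stack of perfect complexes \cite{PTVV}, and let $x$ be a complex $E$. Then $\pi_1(X,x)=G=\prod_i\mathrm{GL}(\mathrm{H}^iE)$, and the form on its Lie algebra $\mathfrak g$ is a non-zero multiple of the supertrace form. On cocharacters of the diagonal torus, the supertrace form is a sum of squares with signs and has signature $\chi(E)$. We claim that there is a Lagrangian through $E$ if and only if $\chi(E)=0$.

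If $\chi(E)=0$, there is a Lagrangian subtorus of the diagonal torus. Its product with the upper unitriangular subgroup satisfies condition (3).

Conversely, let $H$ be a connected subgroup with Lagrangian Lie algebra. We may assume $k$ algebraically closed. Let $S\subset H$ be a maximal torus. Then $\fh^S$ is Lagrangian in the reductive algebra $\mathfrak g^S$. It is the sum of $\Lie(S)$ and the Lie algebra of a unipotent group, whose dimension is at most $(\dim\mathfrak g^S-\operatorname{rk}G)/2$. Hence $\dim S\geq\operatorname{rk}G/2$. As $\Lie(S)$ is isotropic, the signature is zero.

For algebraically closed $k$, a \emph{formal} Lagrangian exists whenever $\chi(E)$ is even (Proposition \ref{prop:closed}). So the formal and algebraic problems have different answers.
\end{example}

\begin{example}
In shift zero it is essential to allow derived Lagrangians. Let $k=\mathbb C$ and equip $\mathbb G_m^4$ with a symplectic form $\sum_{i<j}c_{ij}\,d\log t_i\wedge d\log t_j$, where the $c_{ij}$ are linearly independent over $\mathbb Q$. On a smooth isotropic algebraic surface, each $d\log t_i\wedge d\log t_j$ would have zero cohomology class. Logarithmic forms inject into cohomology \cite{De}, so all these forms would vanish on the surface, which is impossible. Thus there are no Lagrangian subvarieties, although there is a derived Lagrangian through every point.
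\end{example}

\begin{example}\label{ex:flux}
The Lagrangians of Theorem \ref{thm:main} cannot in general be assembled into an atlas. Let $n\geq1$, $S=\mathbb G_m^{n+2}$ and $\eta=d\log t_1\wedge\dots\wedge d\log t_{n+2}$. We regard $\eta$ as a closed $2$-form of degree $n$ whose underlying $2$-form is zero. Let $X$ be $\mathrm T^*[n]S$ with the sum of its canonical form and the pullback of $\eta$.

Suppose a Lagrangian $L\to X$ has the generic point of $S$ in its image. Then a finite \'etale cover $S'$ of a dense open subset of $S$ maps to $L$ over $S$. The canonical form is exact, so $\eta$ vanishes in $\mathrm H^{n+2}_{\mathrm{dR}}(S')$. Taking the trace, we find that $\eta$ is exact on a dense open subset of $S$. This contradicts the non-vanishing of its iterated residue.
\end{example}

\section{Lagrangian cobordism}

A \emph{metric Lie algebra} is a finite-dimensional Lie algebra with a non-degenerate invariant symmetric form. Call $\fd$ and $\fd'$ equivalent if $\overline\fd\oplus\fd'$ has a Lagrangian subalgebra, where the bar changes the sign of the form. This is an equivalence relation, because a composite of Lagrangian relations which are subalgebras is again of this kind. The classes form a group $W_{\Lie}(k)$ under direct sum.

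\begin{thm}\label{thm:witt}
Cobordism classes of $n$-shifted symplectic germs form a group $W_n$ under the product. It is zero unless $n\equiv2\pmod4$. Sending a germ to its middle space gives isomorphisms
\[W_2\cong W_{\Lie}(k),\qquad W_n\cong W(k)\quad\text{for }n\equiv2\!\!\pmod4,\ n\neq2.\]
\end{thm}
\begin{proof}
The middle space of $\overline X\times X'$ is $\overline M\oplus M'$. By Theorem \ref{thm:double}, $X$ and $X'$ are cobordant exactly when this space has a Lagrangian subspace, which must be a subalgebra if $n=2$.

If $n\not\equiv2\pmod4$, the space is zero or symplectic, and the condition always holds. Otherwise the condition says that $M$ and $M'$ have the same class in the relevant Witt group. This proves that cobordism is an equivalence relation compatible with products, and that the maps in the statement are injective.

They are surjective as well. For $n=2m$, a quadratic space $M$ is the middle space of the germ $M[m]$ with $Q=0$. A metric Lie algebra $\fd$ is the middle space of $\fd[1]$ with its Chevalley--Eilenberg differential.
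\end{proof}

\begin{prop}\label{prop:closed}
If $k$ is algebraically closed, an $n$-shifted symplectic germ is a double if and only if its virtual dimension is even.
\end{prop}
\begin{proof}
The virtual dimension has the parity of $\dim M$. By Theorem \ref{thm:double}, it suffices to find a Lagrangian subalgebra in an even-dimensional metric Lie algebra $\fd$. Let $J$ be a maximal isotropic ideal. The algebra $J^\perp/J$ has no non-zero isotropic ideals, so each of its ideals is an orthogonal direct summand. It is therefore reductive, and its rank is even. The sum of its positive root spaces and a Lagrangian subspace of a Cartan subalgebra is a Lagrangian subalgebra. Its preimage in $J^\perp$ is a Lagrangian subalgebra of $\fd$.
\end{proof}

Over other fields, shift $2$ really is exceptional. Give $\mathfrak{su}(2)$ and the abelian algebra $\mathbb R^3$ positive definite forms. They have the same class in $W(\mathbb R)$. A Lagrangian relation between them is the graph of an isometry, and so is never a subalgebra. Hence $W_2\to W(\mathbb R)$ is not injective.

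In even shifts, Lagrangians through a point are also unique up to cobordism.

\begin{cor}
Let $X$ be an $n$-shifted symplectic derived Artin stack with $n$ even, and let $(L,y)$ and $(L',y')$ be Lagrangians through $x$. Then there is a Lagrangian in $L\times_XL'$ through $(y,y')$.
\end{cor}
\begin{proof}
The intersection is $(n-1)$-shifted symplectic by \cite[Theorem 2.9]{PTVV}. Since $n-1$ is odd, Theorem \ref{thm:main} applies.
\end{proof}

\section{Quantization}\label{sect:quantization}

By \cite[Theorem 5.15]{MS2}, an $n$-shifted coisotropic structure on $L\to X$ with $n>1$ has a deformation quantization. This deforms $\Perf(X)$ as an $\mathbb E_n$-monoidal category, together with its action on the $\mathbb E_{n-1}$-monoidal category $\Perf(L)$. Combining this with Theorem \ref{thm:cois} gives quantum boundary conditions with no further input.

\begin{cor}
Let $X$ be an $n$-shifted Poisson derived Artin stack with $n\geq2$, and let $x\in X(k)$. If $n$ is odd, put $H=\pi_{(n+1)/2}(X,x)$. If $n$ is even, let $H\subset\pi_{n/2}(X,x)$ be any algebraic subgroup such that $\pi_M$ vanishes in $(M/\fh)^{\otimes2}$. Then $f_H\colon L_H\to X$ has a unique coisotropic structure, and this structure admits a deformation quantization. If $X$ is symplectic and $n$ is odd, $f_H$ is a quantizable Lagrangian through $x$.
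\end{cor}

\end{document}
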